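\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}
\numberwithin{figure}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Sch}{\mathfrak{S}_{\Omega}}
\newcommand{\cnt}{\mathcal{N}}
\newcommand{\pa}{\Gamma_{\omega}|_{[0,n]}}
\newcommand{\dpa}{G_{\omega}|_{[0,n]}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A min--max proof of gap labelling]{A Min--Max Proof of Gap Labelling\\ for Metric and Discrete Decorated Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
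Band and Sofer showed that the gap labels of a decorated $\Z$-graph over a uniquely ergodic subshift belong, after normalization, to the Schwartzman group. We give a short, self-contained proof of their theorem, for both metric and discrete graphs.

A long piece of the graph is cut at the repetitions of a word, and the parts are closed into rings. By the min--max principle the eigenvalues barely move, however many cuts are made. A gap label is therefore an integer combination of the frequencies of the rings. Neither oscillation theory nor $K$-theory is used.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the values that the integrated density of states (IDS) of an ergodic graph Laplacian takes in the gaps of the spectrum. A gap labelling theorem (GLT) confines these values to a countable group determined by the dynamics.

There are two established routes to such a theorem. One computes the range of a trace on the $K$-theory of a $C^*$-algebra \cite{BBG}. The other, due to Johnson \cite{Joh} and building on \cite{JM,Sch}, identifies the IDS with the rate of rotation of a decaying solution. The second route has been followed for discrete Schr\"odinger operators \cite{DF}, for Jacobi matrices \cite{DFZ}, and for operators on strips \cite{LW}, \cite[app.~A]{BFS}.

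Band and Sofer \cite{BS} carried it over to decorated $\Z$-graphs; see also \cite{Sof}. They build a Pr\"ufer angle from the decaying solution, and obtain its continuity from that of the Weyl--Titchmarsh function. The winding of this angle counts zeros. Since the decorations may contain cycles, passing from zeros to eigenvalues takes Sturm's theorem, a nodal surplus for each decoration, and a spectral flow argument. The discrete theorem is then derived from the metric one through the spectral correspondence for equilateral graphs.

The proof given here replaces all of these steps by one eigenvalue comparison, Lemma~\ref{lem:rings}. Suppose that a word of length $R$ is repeated along a finite piece of the graph. Cutting after its occurrences and closing the parts into rings moves the square root of each eigenvalue by $O(1/R)$, uniformly in the number of cuts. For large $R$, the number of eigenvalues below a point in a gap then changes by at most two. On the rings this number is a sum of integers, one for each ring, and averaging gives the theorem. The tools are the min--max principle, the spectral theorem and the ergodic theorem. No result of \cite{BS} enters the proof, no energies have to be excluded, and the same argument treats discrete graphs.

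The comparison rests on an idea from operator theory: rotating copies of a long segment gradually into one another is Berg's technique \cite{Berg}. Putnam \cite{Put1,Put2} combined it with first-return towers to describe the $C^*$-algebras of minimal Cantor systems, and our argument may be viewed as a finite-volume, variational version of that construction. The rings are indexed by return words (cf.\ \cite{Dur}). Reconnecting edges of a quantum graph was studied in \cite{ASSW}, where each switch is shown to change the counting function by at most one. That bound grows with the number of cuts, so it would not suffice here.

\medskip

The rest of this section fixes the setting, which is that of \cite{BS}, and states the two theorems. Section~\ref{sec:metric} proves the metric one. Section~\ref{sec:discrete} supplies the changes needed for the discrete one.

\subsection{Discrete and metric graphs}

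For a metric graph $\Gamma$, let $H^1(\Gamma)$ be the space of continuous complex functions that are $H^1$ on each edge and satisfy $f,f'\in L^2(\Gamma)$. The \emph{Kirchhoff Laplacian} is the operator of the form $\|f'\|^2$ on $H^1(\Gamma)$. It acts as $-d^2/dx^2$ on the continuous, edgewise $H^2$ functions whose outgoing derivatives sum to zero at each vertex \cite{BK}. If $\Gamma$ is compact, possibly disconnected, we list its eigenvalues with multiplicity as $k_1(\Gamma)^2\le k_2(\Gamma)^2\le\cdots$, with $k_j\ge0$. The min--max principle reads
\begin{equation}\label{eq:minmax}
k_j(\Gamma)=\min_{\substack{Y\subset H^1(\Gamma)\\ \dim Y=j}}\ \max_{0\ne f\in Y}\frac{\|f'\|}{\|f\|}.
\end{equation}
We write $\cnt(\Gamma,E):=\#\{j:k_j(\Gamma)^2\le E\}$ for the counting function.

For a discrete graph $G$ with vertex set $\V_G$, we use the norm $\|f\|^2=\sum_v\deg(v)|f(v)|^2$ and the \emph{normalized Laplacian}
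\[
\Delta f(v)=\frac1{\deg(v)}\sum_{u\sim v}\bigl(f(v)-f(u)\bigr).
\]
Multiplication by $\sqrt{\deg}$ turns $\Delta$ into the symmetric matrix used in \cite{BS}. Its quadratic form is $\|df\|^2:=\sum|f(u)-f(v)|^2$, summed over the edges $uv$. For finite $G$ we define $k_j(G)$ and $\cnt(G,E)$ as above, and \eqref{eq:minmax} holds with $\|df\|$ in place of $\|f'\|$.

\subsection{Dynamics}

Let $\A$ be a finite alphabet and let $T\omega(n)=\omega(n+1)$ be the shift on $\A^\Z$. Throughout, $\Omega\subset\A^\Z$ is a \emph{uniquely ergodic subshift}: a closed invariant set carrying exactly one invariant probability measure $\mu$. It need not be minimal or aperiodic. The ergodic theorem for uniquely ergodic systems \cite{Oxt} states that, for every continuous $g:\Omega\to\R$,
\begin{equation}\label{eq:ergodic}
\frac1n\sum_{t=0}^{n-1}g(T^t\omega)\longrightarrow\int_\Omega g\,d\mu\qquad\text{uniformly in }\omega\in\Omega.
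\end{equation}
In particular, each letter $a$ has the frequency $\nu_a=\mu\{\omega:\omega(0)=a\}$. We write $\omega|_{[s,t)}$ for the word $\omega(s)\cdots\omega(t-1)$.

\subsection{Decorated $\Z$-graphs}

Fix $L>0$ and, for each $a\in\A$, a compact connected metric graph $\Gamma_a$ of total length $\ell_a\ge0$ with a base vertex. To form $\Gamma_\omega$, join consecutive integers by \emph{horizontal} edges of length $L$, and glue a copy of the \emph{decoration} $\Gamma_{\omega(t)}$ by its base vertex to each $t\in\Z$. Let $H_\omega$ be the Kirchhoff Laplacian on $\Gamma_\omega$. Its spectrum is the same for $\mu$-almost every $\omega$, and this set is denoted $\Spec(H_\Omega)$.

The same construction applied to a finite word $w$ gives a compact graph, the \emph{chain} $\Gamma(w)$. Adding one more horizontal edge, from the last horizontal vertex to the first, gives the \emph{ring} $\Gamma^\circ(w)$.

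Starting instead from finite connected discrete graphs $G_a$ with base vertices, we obtain $G_\omega$, $G(w)$ and $G^\circ(w)$, the operators $\Delta_\omega$, and the almost sure spectrum $\Spec(\Delta_\Omega)$. The mean length and the mean number of vertices per letter are
\[
\overline L:=L+\sum_{a\in\A}\nu_a\ell_a,\qquad
\overline V:=\sum_{a\in\A}\nu_a|\V_{G_a}|.
\]

\subsection{Integrated density of states (IDS)}

Let $\pa$ and $\dpa$ be the chains of the word $\omega(0)\cdots\omega(n)$. The metric and discrete IDS are the almost sure values of
\begin{equation}\label{eq:IDS}
N_\Omega(E)=\lim_{n\to\infty}\frac{\cnt(\pa,E)}{\bigl|\pa\bigr|},\qquad
N^\Delta_\Omega(E)=\lim_{n\to\infty}\frac{\cnt(\dpa,E)}{\bigl|\V_{\dpa}\bigr|},
\end{equation}
where $|\Gamma|$ is the total length. By \eqref{eq:ergodic}, the denominators are $\overline Ln+o(n)$ and $\overline Vn+o(n)$. The values of $N_\Omega$ on $\R\setminus\Spec(H_\Omega)$ are its \emph{gap labels}, and they form the set $\mathcal{GL}(N_\Omega)$. The set $\mathcal{GL}(N^\Delta_\Omega)$ is defined likewise. We need the limits \eqref{eq:IDS} only in the gaps, where their existence comes out of the proof.

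\subsection{The Schwartzman group}

The suspension $X_\Omega$ is $\Omega\times[0,1]$ with $(\omega,1)$ identified with $(T\omega,0)$. It carries the flow that increases the second coordinate at unit speed. Given a continuous $\phi:X_\Omega\to\R/\Z$, follow $\phi$ along the orbit of $(\omega,0)$ and lift the result to a continuous function $\widetilde\phi_\omega:\R\to\R$. The limit
\[
S_\Omega([\phi]):=\lim_{t\to\infty}\widetilde\phi_\omega(t)/t
\]
is almost surely constant and depends only on the homotopy class of $\phi$ \cite{Sch,DF}. The set of all these limits is the \emph{Schwartzman group} $\Sch$.

\subsection{Main results}

We prove the two gap labelling theorems of Band and Sofer in their full generality.

\begin{thm}[{\cite[thm.~1.7]{BS}}]\label{thm:metric}
For every uniquely ergodic subshift $\Omega$ and every choice of $L$ and of metric decorations,
\[
\mathcal{GL}(N_\Omega)\subset\frac1{\overline L}\,\Sch\cap[0,\infty).
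\]
\end{thm}

\begin{thm}[{\cite[thm.~1.9]{BS}}]\label{thm:discrete}
For every uniquely ergodic subshift $\Omega$ and every choice of discrete decorations,
\[
\mathcal{GL}(N^\Delta_\Omega)\subset\frac1{\overline V}\,\Sch\cap[0,1].
\]
\end{thm}

The proof also expresses each label through the eigenvalue counts of finitely many rings; see \eqref{eq:formula}. The separate analysis in \cite{BS} of the jumps of the IDS for Sturmian combs is not revisited here.

\section{Gap labelling for metric graphs -- Proof of Theorem~\ref{thm:metric}}\label{sec:metric}

We need two lemmas on the truncated graph $\pa$, where $n\ge1$.

\subsection{Eigenvalues in a gap}

\begin{lem}\label{lem:two}
If the interval $I=[c-\delta,c+\delta]$ is disjoint from $\Spec(H_\omega)$, then it contains at most two eigenvalues of $\pa$, counted with multiplicity.
\end{lem}

\begin{proof}
Otherwise, some nonzero combination $f$ of eigenfunctions with eigenvalues in $I$ vanishes at the two vertices $0$ and $n$. Extended by zero to $\Gamma_\omega$, it is still continuous, and its outgoing derivatives still sum to zero at each vertex. So $f$ is in the domain of $H_\omega$, and $\|(H_\omega-c)f\|\le\delta\|f\|$. By the spectral theorem, $I$ meets $\Spec(H_\omega)$, a contradiction.
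\end{proof}

\subsection{Cutting a chain into rings}

\begin{lem}\label{lem:rings}
Let $2\le R<t_1<\dots<t_m\le n$ be integers with $t_{i+1}-t_i>R$, and suppose that the words $\omega|_{[t_i-R,t_i)}$ are all equal. Put $\Gamma=\pa$ and
\[
\widetilde\Gamma=\Gamma\bigl(\omega|_{[0,t_1)}\,\omega|_{[t_m,n]}\bigr)\ \sqcup\ \bigsqcup_{i=1}^{m-1}\Gamma^\circ\bigl(\omega|_{[t_i,t_{i+1})}\bigr).
\]
Then $|k_j(\widetilde\Gamma)-k_j(\Gamma)|\le\pi/(RL)$ for every $j$.
\end{lem}

\begin{proof}
Let the block $B_i\subset\Gamma$ consist of the horizontal path from $t_i-R$ to $t_i$ with its decorations, leaving out the vertex $t_i$ and its decoration. The blocks are disjoint copies of one graph $B$, and none of them contains any of the vertices $t_1,\dots,t_m$. We get $\widetilde\Gamma$ from $\Gamma$ by attaching the right end of each $B_i$ to $t_{i-1}$ instead of $t_i$, with indices taken modulo $m$ (Figure~\ref{fig:rings}). The two graphs thus have the same edges and the same $L^2$ space.

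The cyclic shift $(z_i)\mapsto(z_{i-1})$ is unitary on $\C^m$. Taking logarithms of its eigenvalues, write it as $e^A$ with $A^*=-A$ and $\|A\|\le\pi$. Let $h:B\to[0,1]$ be the continuous function that grows linearly from $0$ to $1$ along the horizontal path and is constant on each decoration. Then $|h'|\le1/(RL)$.

Given $f\in L^2(\Gamma)$, collect its restrictions to $B_1,\dots,B_m$ into one function $F:B\to\C^m$. Define $Wf$ by replacing
\begin{equation}\label{eq:W}
F(x)\quad\text{with}\quad e^{h(x)A}F(x),
\end{equation}
and leaving $f$ unchanged off the blocks. Each matrix $e^{h(x)A}$ is unitary, so $W$ is unitary. At the left end of $B$ this matrix is the identity. At the right end it sends $(f(t_i))_i$ to $(f(t_{i-1}))_i$, which turns the continuity conditions of $\Gamma$ into those of $\widetilde\Gamma$. Hence $W$ maps $H^1(\Gamma)$ onto $H^1(\widetilde\Gamma)$. Since $(e^{hA}F)'=e^{hA}(F'+h'AF)$, the triangle inequality gives
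\[
\bigl|\,\|(Wf)'\|-\|f'\|\,\bigr|\le\frac{\pi}{RL}\,\|f\|.
\]
The claim now follows from \eqref{eq:minmax}.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\node at (-0.8,0) {$\Gamma$};
\draw (0,0)--(12,0);
\foreach \x/\n in {3/1,6.5/2,10.5/3}{
  \draw[line width=2.5pt] ({\x-2},0)--(\x,0);
  \fill (\x,0) circle (3pt);
  \node[above] at (\x,0.1) {$t_{\n}$};
  \node[below] at ({\x-1},0) {$B_{\n}$};
}
\node at (-0.8,-2.2) {$\widetilde\Gamma$};
\draw (0,-2.2)--(4.5,-2.2);
\draw[line width=2.5pt] (1,-2.2)--(3,-2.2);
\fill (3,-2.2) circle (3pt);
\node[above] at (3,-2.1) {$t_3$};
\node[below] at (2,-2.2) {$B_1$};
\foreach \x/\n/\b in {7.2/1/2,10.5/2/3}{
  \draw (\x,-2.2) circle (0.6);
  \draw[line width=2.5pt] (\x,-2.8) arc (270:90:0.6);
  \fill (\x,-1.6) circle (3pt);
  \node[above] at (\x,-1.5) {$t_{\n}$};
  \node[left] at ({\x-0.65},-2.2) {$B_{\b}$};
}
\end{tikzpicture}
\caption{Lemma~\ref{lem:rings} with $m=3$. The identical blocks are drawn thick, and the decorations are omitted.}\label{fig:rings}
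\end{figure}

\subsection{Proof of Theorem~\ref{thm:metric}}

Fix $\omega\in\supp\mu$ and $E\notin\Spec(H_\omega)$. The IDS vanishes at negative energies, so we may write $E=k^2$ with $k\ge0$. We show that
\begin{equation}\label{eq:goal}
\rho:=\lim_{n\to\infty}\frac1n\,\cnt(\pa,E)\quad\text{exists and lies in }\Sch.
\end{equation}
This proves the theorem: for almost every $\omega$ we have $\omega\in\supp\mu$ and $\Spec(H_\omega)=\Spec(H_\Omega)$, and $N_\Omega(E)=\rho/\overline L\ge0$.

\subsubsection*{\textbf{Step 1: Counting eigenvalues ring by ring}}

Choose $R\ge2$ so large that the interval
\[
I=\{s^2:s\ge0,\ |s-k|\le\pi/(RL)\}
\]
is disjoint from $\Spec(H_\omega)$. In the setting of Lemma~\ref{lem:rings}, if exactly one of $k_j(\Gamma)$ and $k_j(\widetilde\Gamma)$ is at most $k$, then $k_j(\Gamma)^2\in I$. By Lemma~\ref{lem:two} this happens for at most two indices $j$. Thus
\[
|\cnt(\Gamma,E)-\cnt(\widetilde\Gamma,E)|\le2.
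\]

Now let $R<t_1<t_2<\cdots$ be any sequence of integers such that
\begin{equation}\label{eq:cuts}
R<t_{i+1}-t_i\le C\ \text{ for some }C,\qquad \omega|_{[t_i-R,t_i)}\ \text{ does not depend on }i.
\end{equation}
Cut $\pa$ at all the $t_i\le n$. The chain in $\widetilde\Gamma$ has at most $t_1+C$ letters, so it is one of finitely many graphs, and its eigenvalue count is bounded. Therefore, as $n\to\infty$,
\begin{equation}\label{eq:sum}
\cnt(\pa,E)=\sum_{i\,:\,t_{i+1}\le n}\cnt\bigl(\Gamma^\circ(\omega|_{[t_i,t_{i+1})}),E\bigr)+O(1).
\end{equation}

\subsubsection*{\textbf{Step 2: Choosing the cuts}}

We show that $\rho$ exists and equals $\int g\,d\mu$ for some continuous $g:\Omega\to\Z$.

Suppose first that $\omega$ is not periodic. Let $U$ be the cylinder of all $\eta\in\Omega$ that agree with $\omega$ on $[-M,M]$, where $M\ge R$ is so large that $U\cap T^sU=\emptyset$ for $1\le s\le R$. Since $\omega\in\supp\mu$, we have $\mu(U)>0$. By \eqref{eq:ergodic} for the indicator $1_U$, there is a $C$ such that any $C$ consecutive points of any orbit include a point of $U$. So the first return time $r(\eta)=\min\{s\ge1:T^s\eta\in U\}$ satisfies $R<r\le C$ on $U$. Set
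\[
g(\eta)=\cnt\bigl(\Gamma^\circ(\eta|_{[0,r(\eta))}),E\bigr)\ \text{ for }\eta\in U,\qquad g(\eta)=0\ \text{ for }\eta\notin U.
\]
This integer depends on finitely many letters of $\eta$, so $g$ is continuous. The times $t>R$ with $T^t\omega\in U$ form a sequence satisfying \eqref{eq:cuts}, and the $i$-th term of \eqref{eq:sum} is $g(T^{t_i}\omega)$. Hence
\[
\cnt(\pa,E)=\sum_{t=0}^{n-1}g(T^t\omega)+O(1),
\]
and \eqref{eq:ergodic} gives $\rho=\int g\,d\mu$.

Suppose next that $\omega$ has least period $p$, so that $\mu$ is the uniform measure on its orbit. For any integer $q>R$, the sequence $t_i=iqp$ satisfies \eqref{eq:cuts}, and all the rings in \eqref{eq:sum} are the same. Thus $\rho$ exists and $qp\rho\in\Z$. Subtracting this for two consecutive values of $q$ gives $p\rho\in\Z$. Take $g=p\rho\,1_U$, where $U$ is a cylinder containing exactly one point of the orbit.

\subsubsection*{\textbf{Step 3: Passing to the Schwartzman group}}

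Put $\phi(\eta,s)=s\,g(\eta)\bmod1$. As $g$ is integer-valued, $\phi$ vanishes at $s=0$ and at $s=1$, so it is a continuous map $X_\Omega\to\R/\Z$. Its lift $\widetilde\phi_\eta$ has slope $g(T^t\eta)$ on $[t,t+1]$ for each $t\in\Z$. By \eqref{eq:ergodic},
\[
S_\Omega([\phi])=\int_\Omega g\,d\mu=\rho,
\]
which proves \eqref{eq:goal}.\qed

\begin{rem*}
In the non-periodic case, let $U_w=\{\eta\in U:\eta|_{[0,r(\eta))}=w\}$. Only finitely many of these sets are nonempty, and the proof gives
\begin{equation}\label{eq:formula}
N_\Omega(E)=\frac1{\overline L}\sum_w\mu(U_w)\,\cnt\bigl(\Gamma^\circ(w),E\bigr).
\end{equation}
\end{rem*}

\section{Gap labelling for discrete graphs -- Proof of Theorem~\ref{thm:discrete}}\label{sec:discrete}

Steps 1--3 use the operator only through the two lemmas, so it remains to check their discrete versions.

\begin{lem}\label{lem:discrete}
Lemmas~\ref{lem:two} and~\ref{lem:rings} hold for the normalized Laplacian, with $G$ in place of $\Gamma$ and with $L=1$.
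\end{lem}

\begin{proof}
For Lemma~\ref{lem:two}, choose $f$ as before, vanishing at $0$ and $n$, and extend it by zero. Its norm is unchanged, and $(\Delta_\omega-c)f$ vanishes off $\dpa$. The contribution of a vertex $v$ to $\|(\Delta-c)f\|^2$ can change only if $v\in\{0,n\}$. There it equals $|\sum_{u\sim v}f(u)|^2/\deg(v)$, and the extension keeps the numerator and increases the denominator. So again $\|(\Delta_\omega-c)f\|\le\delta\|f\|$.

For Lemma~\ref{lem:rings}, define $W$ by \eqref{eq:W} on the vertices. Reattaching the blocks preserves all degrees, and corresponding vertices of the blocks have equal degrees, so $W$ is unitary. We compare the differences of $f$ across the edges of $G$ with those of $Wf$ across the edges of $\widetilde G$. On edges outside the blocks they are equal. For an edge $xy$ of $B$, the differences across its $m$ copies form a vector in $\C^m$, which changes from $F(y)-F(x)$ to
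\[
e^{h(y)A}F(y)-e^{h(x)A}F(x)=e^{h(y)A}\Bigl[F(y)-F(x)+\bigl(1-e^{(h(x)-h(y))A}\bigr)F(x)\Bigr].
\]
This includes the last horizontal edge, at whose right end $y$ we set $F(y)=(f(t_i))_i$ and $h(y)=1$. The last term in the bracket vanishes on the edges of the decorations. On a horizontal edge with left end $x$, its norm is at most $(\pi/R)|F(x)|$. Each vertex is the left end of at most one horizontal edge and has degree at least one. The triangle inequality therefore gives
\[
\bigl|\,\|d(Wf)\|-\|df\|\,\bigr|\le\frac\pi R\,\|f\|,
\]
and the min--max principle applies as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
With Lemma~\ref{lem:discrete}, Steps 1--3 apply word for word. For $\omega\in\supp\mu$ and $E\notin\Spec(\Delta_\omega)$, they show that $\cnt(\dpa,E)/n$ converges to an element of $\Sch$. By \eqref{eq:IDS}, every gap label lies in $\Sch/\overline V$. It also lies in $[0,1]$, because a finite graph has as many eigenvalues as vertices.
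\end{proof}

\begin{thebibliography}{ASSW17}

\bibitem[ASSW17]{ASSW}
M.~Aizenman, H.~Schanz, U.~Smilansky and S.~Warzel, \emph{Edge switching transformations of quantum graphs}, arXiv:1710.07958 (2017).

\bibitem[BS26]{BS}
R.~Band and G.~Sofer, \emph{Johnson--Schwartzman gap labelling for metric and discrete decorated graphs}, arXiv:2604.08496 (2026).

\bibitem[BBG92]{BBG}
J.~Bellissard, A.~Bovier and J.-M.~Ghez, \emph{Gap labelling theorems for one-dimensional discrete Schr\"odinger operators}, Rev. Math. Phys. \textbf{4} (1992), 1--37.

\bibitem[Ber74]{Berg}
I.~D.~Berg, \emph{On approximation of normal operators by weighted shifts}, Michigan Math. J. \textbf{21} (1974), 377--383.

\bibitem[BFS26]{BFS}
G.~Berkolaiko, J.~Fillman and D.~Sims, \emph{Oscillation theory for block Jacobi matrices on trees}, arXiv:2612.35681 (2026).

\bibitem[BK13]{BK}
G.~Berkolaiko and P.~Kuchment, \emph{Introduction to quantum graphs}, Math. Surveys Monogr., vol.~186, Amer. Math. Soc., 2013.

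\bibitem[DF23]{DF}
D.~Damanik and J.~Fillman, \emph{Gap labelling for discrete one-dimensional ergodic Schr\"odinger operators}, Oper. Theory Adv. Appl., vol.~291, Birkh\"auser, 2023, pp.~341--404.

\bibitem[DFZ23]{DFZ}
D.~Damanik, J.~Fillman and Z.~Zhang, \emph{Johnson--Schwartzman gap labelling for ergodic Jacobi matrices}, J. Spectr. Theory \textbf{13} (2023).

\bibitem[Dur98]{Dur}
F.~Durand, \emph{A characterization of substitutive sequences using return words}, Discrete Math. \textbf{179} (1998), 89--101.

\bibitem[Joh86]{Joh}
R.~A.~Johnson, \emph{Exponential dichotomy, rotation number, and linear differential operators with bounded coefficients}, J. Differential Equations \textbf{61} (1986), 54--78.

\bibitem[JM82]{JM}
R.~Johnson and J.~Moser, \emph{The rotation number for almost periodic potentials}, Comm. Math. Phys. \textbf{84} (1982), 403--438.

\bibitem[LW25]{LW}
X.~Li and L.~Wu, \emph{The fibered rotation number for ergodic symplectic cocycles and its applications: I. Gap labelling theorem}, arXiv:2503.19845 (2025).

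\bibitem[Oxt52]{Oxt}
J.~C.~Oxtoby, \emph{Ergodic sets}, Bull. Amer. Math. Soc. \textbf{58} (1952), 116--136.

\bibitem[Put89]{Put1}
I.~F.~Putnam, \emph{The $C^*$-algebras associated with minimal homeomorphisms of the Cantor set}, Pacific J. Math. \textbf{136} (1989), 329--353.

\bibitem[Put90]{Put2}
I.~F.~Putnam, \emph{On the topological stable rank of certain transformation group $C^*$-algebras}, Ergodic Theory Dynam. Systems \textbf{10} (1990), 197--207.

\bibitem[Sch57]{Sch}
S.~Schwartzman, \emph{Asymptotic cycles}, Ann. of Math. (2) \textbf{66} (1957), 270--284.

\bibitem[Sof26]{Sof}
G.~Sofer, \emph{Spectral properties of aperiodic metric and discrete graphs}, Ph.D. thesis, Technion, arXiv:2608.27725 (2026).

\end{thebibliography}

\end{document}
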